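\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}

\title[Elementary Rank Reduction for a Dual Nahm Sum]{Elementary Rank Reduction for the Dual of Zagier's Twelfth Example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two Shi--Wang product identities for the Nahm
sums dual to Zagier's twelfth rank-three example. The proof has three steps.
First, Euler's identities reduce the triple sum to a rank-one Nahm sum, tied
to a unary theta series by a parity condition. Second, two identities of
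Rogers turn the result into a single infinite product times the generating
function for sums of two triangular numbers whose indices satisfy one
congruence modulo $5$. Third, sorting the indices by residue gives the six
required products term by term. No recurrence, modular function theory or
machine computation is used.
\end{abstract}

\subjclass[2020]{11P84, 33D15, 11F27}
\keywords{Nahm sums, Rogers--Ramanujan type identities, theta functions, dissections}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Nahm sums and duality}
Write $(a;q)_n=\prod_{0\le k<n}(1-aq^k)$ for $0\le n\le\infty$. A rational
symmetric positive-definite $r\times r$ matrix $A$, a rational vector $B$ and
a rational number $C$ determine the \emph{Nahm sum}
\[
  f_{A,B,C}(q)=\sum_{n\in\Z_{\ge0}^r}
  \frac{q^{\frac12n^TAn+B^Tn+C}}{(q;q)_{n_1}\cdots(q;q)_{n_r}} .
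\]
Deciding when this series is modular is known as Nahm's problem.
Zagier~\cite{Zagier} solved it in rank one and listed twelve families of
candidates in rank three, whose verification was completed by
Wang~\cite{Wang}. Zagier also suggested that modularity should survive the
passage from $(A,B)$ to $(A^{-1},A^{-1}B)$. While testing this on the
rank-three list, Shi and Wang found two product formulas for the dual of the
twelfth example, stated as Conjecture~3.8 in the original version
of~\cite{SW}. Goswami~\cite{Goswami} gave a computer-assisted proof, and the
revised version of~\cite{SW} contains another proof. This paper derives the
formulas by direct summation.

\subsection{The rank-reduction method}
The argument consists of three steps.
\begin{itemize}
\item[\textbf{S1.}] Sum with the difference of two indices held fixed, and
  then sum over the third index. Only Euler's identities are needed, and what
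  remains is the rank-one Nahm sum with matrix $(\frac12)$, coupled to a theta
  series.
\item[\textbf{S2.}] Insert Rogers's evaluation of this rank-one sum, written
  as a theta series over a product. In this form its even and odd parts have
  the \emph{same} denominator, so they merge into one lattice sum.
\item[\textbf{S3.}] Split the lattice sum into residue classes modulo $5$.
\end{itemize}
The merging in S2 keeps the proof short. After it, each component of the
$5$-dissection is visibly one product, and no identity between sums of
products is left to verify.

\subsection{The dual of Zagier's twelfth example}
We abbreviate $(a_1,\dots,a_s;q)_\infty=\prod_i(a_i;q)_\infty$ and
\[
  J_m=(q^m;q^m)_\infty,\qquad J_{a,m}=(q^a,q^{m-a},q^m;q^m)_\infty .
\]
Following~\cite{Goswami}, put
\[
  A=\begin{pmatrix}3&-4&-3\\-4&7&4\\-3&4&8\end{pmatrix},\qquad
  B_t=\bigl(\tfrac12+2t,\;-\tfrac32-t,\;2-2t\bigr)^T\qquad(t\in\Z),
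\]
let $E_t(i,j,k)=\frac12(i,j,k)A(i,j,k)^T+(i,j,k)B_t$, and consider
\begin{equation}\label{eq:Ft}
  \FF_t(q)=\sum_{i,j,k\ge0}
  \frac{q^{E_t(i,j,k)}}{(q^5;q^5)_i(q^5;q^5)_j(q^5;q^5)_k}.
\end{equation}
The result to be proved is \cite[Theorem~1.1]{Goswami}.

\begin{theorem}[The Shi--Wang identities]\label{thm:main}
For $|q|<1$, and as formal power series,
\begin{align}
\FF_0(q)&=
 2\frac{J_{50}^{11}}{J_{5,50}^{4}J_{10,50}J_{15,50}^{3}J_{20,50}^{2}J_{25}}
 +q\frac{J_{50}^{11}J_{10,50}}{J_{5,50}^{5}J_{15,50}^{2}J_{20,50}^{4}J_{25}}
 +4q^{2}\frac{J_{50}^{12}}{J_{5,50}^{3}J_{10,50}^{2}J_{15,50}^{3}J_{20,50}J_{25}^{3}},
 \label{eq:F0}\\[4pt]
\FF_1(q)&=
 \frac{J_{20,50}J_{50}^{11}}{J_{5,50}^{2}J_{10,50}^{4}J_{15,50}^{5}J_{25}}
 +2q\frac{J_{50}^{11}}{J_{5,50}^{3}J_{10,50}^{2}J_{15,50}^{4}J_{20,50}J_{25}}
 +4q^{4}\frac{J_{50}^{12}}{J_{5,50}^{3}J_{10,50}J_{15,50}^{3}J_{20,50}^{2}J_{25}^{3}}.
 \label{eq:F1}
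\end{align}
\end{theorem}

We obtain it as the $5$-dissection of a more compact formula.

\begin{theorem}[Two triangular numbers]\label{thm:theta}
For $t\in\{0,1\}$,
\begin{equation}\label{eq:theta}
  \FF_t(q)=q^{t-1}K_t
  \sum_{\substack{a,b\in\Z\\ a+b\equiv1-t\ (\mathrm{mod}\ 5)}}
  q^{a(a+1)/2+b(b+1)/2},
  \qquad\text{where}\quad K_t=\frac{J_{10}}{J_5^2\,J_{5+5t,25}} .
\end{equation}
\end{theorem}

\subsection{Earlier proofs and what is borrowed}
Goswami~\cite{Goswami} proves a second-order recurrence in $t$ and computes
normalized limits of $\FF_t$ as $t\to\pm\infty$, each in two ways. With the
Rogers--Ramanujan identities and two entries of Slater's list, this gives a
$2\times2$ linear system for $\FF_0,\FF_1$. He then shows by the valence
formula that the products solve the same system. That step uses orders at
$560$ cusps of $\Gamma_1(300)$ and $140$ cusps of $\Gamma_1(100)$, and a
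computer expansion past $q^{1920}$. The proof below needs no recurrence,
limits, linear system or valence computation. It rests on the identities of
Euler, Jacobi and Rogers--Ramanujan, all of which his proof also uses.

In the introduction to their revised paper, Shi and Wang~\cite{SW} count
their proof among the hardest in that work. They describe it as expressing
the Nahm sums as linear combinations of double sums with theta products as
coefficients, and then reducing the double sums to a collection of known
single sums. The general plan of reducing to single sums is therefore already
theirs. Our comparison relies on that description rather than on the details
of their argument, and intermediate formulas may overlap. Here the reduction
is a single computation, valid for all $t$, with no decomposition into
separate double sums. Each $\FF_t$ then needs one single-sum evaluation.

The individual devices are standard. Summing along a fixed difference of
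indices is familiar from the Durfee rectangle identity, and
Lemmas~\ref{lem:diag} and~\ref{lem:parity} are routine consequences of
Euler's identities for which we claim no novelty. The difference $i-k$ and
the case $m=0$ of Lemma~\ref{lem:parity} both appear in the evaluation of the
limits in \cite[Sections~6 and~7]{Goswami}. Lemma~\ref{lem:rogers} restates
Rogers's identities, and theta-quotient forms of the rank-one sums are also
given in~\cite{Zagier}.

\subsection{Outline}
Section~\ref{sec:prelim} states the classical identities. Steps S1--S3 occupy
Sections~\ref{sec:reduction}--\ref{sec:dissection}, and
Section~\ref{sec:conseq} deduces modularity and Goswami's recurrence.
Appendix~\ref{app:base} rewrites the six products in the notation of
Theorem~\ref{thm:main}.

\section{Convergence and classical identities}\label{sec:prelim}

\subsection{Conventions}
We set $Q=q^5$ and $(Q)_n=(Q;Q)_n$. The exponent $E_t$ is integer-valued and
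$A$ is positive definite, so $\FF_t$ is a Laurent series converging for
$0<|q|<1$. By the identity theorem it suffices to prove our formulas for
$0<q<1$, which we assume from now on. Fractional powers of $q$ are positive.

\subsection{The identities of Euler, Jacobi and Rogers}
Let $0<|p|<1$. We use Euler's identities \cite[Corollary~2.2]{Andrews}
\begin{equation}\label{eq:euler}
  \sum_{n\ge0}\frac{x^n}{(p;p)_n}=\frac1{(x;p)_\infty}\quad(|x|<1),
  \qquad
  \sum_{n\ge0}\frac{p^{\binom n2}z^n}{(p;p)_n}=(-z;p)_\infty
  \quad(z\in\mathbb C),
\end{equation}
Jacobi's triple product \cite[Theorem~2.8]{Andrews}
\begin{equation}\label{eq:jtp}
  \sum_{n\in\Z}p^{n(n-1)/2}z^n=(-z,-p/z,p;p)_\infty\qquad(z\ne0),
\end{equation}
and two identities of Rogers~\cite{Rogers}, which are (20) and (16) in
Slater's list~\cite{Slater}:
\begin{equation}\label{eq:rogers}
  \sum_{m\ge0}\frac{p^{m^2+2tm}}{(p^4;p^4)_m}
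  =\frac1{(-p^2;p^2)_\infty\,(p^{1+t},p^{4-t};p^5)_\infty}
  \qquad(t=0,1).
\end{equation}

\begin{remark}[Relation to Rogers--Ramanujan]
As is well known, \eqref{eq:rogers} is a rewriting of the Rogers--Ramanujan
identities $\sum_Np^{N^2+tN}/(p;p)_N=1/(p^{1+t},p^{4-t};p^5)_\infty$. Indeed,
by \eqref{eq:euler}, the left side of \eqref{eq:rogers} multiplied by
$(-p^2;p^2)_\infty$ is
\[
  \sum_{m\ge0}\frac{p^{m^2+2tm}(-p^{2m+2};p^2)_\infty}{(p^2;p^2)_m}
  =\sum_{m,l\ge0}\frac{p^{(m+l)^2+2tm+l}}{(p^2;p^2)_m(p^2;p^2)_l}
  =\sum_{N\ge0}\frac{p^{N^2+tN}}{(p;p)_N}.
\]
The last step takes the coefficient of $x^N$ in
$1/(xp^{2t},xp;p^2)_\infty=1/(xp^t;p)_\infty$.
\end{remark}

\section{The reduction to rank one}\label{sec:reduction}

\begin{lemma}[Summation along a diagonal]\label{lem:diag}
For every $s\in\Z$,
\[
  \sum_{\substack{i,k\ge0\\ k-i=s}}\frac{Q^{\binom{i+1}2+is}}{(Q)_i(Q)_k}
  =\frac1{(Q)_\infty}\sum_{m\ge0}\frac{Q^{2m^2+m+2ms}}{(Q^2;Q^2)_m}.
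\]
\end{lemma}

\begin{proof}
The product $(Q^{i+s+1};Q)_\infty$ equals $(Q)_\infty/(Q)_{i+s}$ if
$i+s\ge0$, and vanishes otherwise. By \eqref{eq:euler}, $(Q)_\infty$ times
the left side is therefore the absolutely convergent series
\[
  \sum_{i\ge0}\frac{Q^{\binom{i+1}2+is}}{(Q)_i}(Q^{i+s+1};Q)_\infty
  =\sum_{i,l\ge0}\frac{(-1)^l\,Q^{\binom{i+l+1}2+(i+l)s}}{(Q)_i(Q)_l}.
\]
Now $\sum_{i+l=N}(-1)^l/((Q)_i(Q)_l)$ is the coefficient of $x^N$ in
$1/(x,-x;Q)_\infty=1/(x^2;Q^2)_\infty$. It is $0$ for odd $N$ and
$1/(Q^2;Q^2)_m$ for $N=2m$.
\end{proof}

\begin{lemma}[Equal halves]\label{lem:parity}
For all integers $m\ge0$ and $n$,
\[
  \sum_{\substack{j\ge0\\ j\equiv n\ (\mathrm{mod}\ 2)}}
  \frac{Q^{\binom j2-mj}}{(Q)_j}
  =Q^{-\binom{m+1}2}(-Q;Q)_m(-Q;Q)_\infty .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:euler} the sum is
$\frac12\bigl((-Q^{-m};Q)_\infty+(-1)^n(Q^{-m};Q)_\infty\bigr)$. The second
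product is zero, and the first is $2(-Q;Q)_\infty\prod_{r=1}^m(1+Q^{-r})$.
\end{proof}

\begin{proposition}[Rank reduction]\label{prop:reduction}
For every $t\in\Z$,
\begin{equation}\label{eq:reduction}
  q^{(1-t)^2/4}\,\FF_t=\frac{J_{10}}{J_5^2}
  \sum_{\substack{u\in\Z,\ m\ge0\\ u+m+t\ \mathrm{odd}}}
  q^{u^2/4}\,\frac{Q^{(m^2+2tm)/4}}{(Q)_m}.
\end{equation}
\end{proposition}

\begin{proof}
All series in this proof have positive terms and may be rearranged freely.
Put $s=k-i$ and $n=j+2s$. Subtracting the expansions
\begin{align*}
  E_t&=\tfrac32i^2+\tfrac72j^2+4k^2-4ij-3ik+4jk+\tfrac12i-\tfrac32j+2k-tn,\\
  n^2+(1-t)n&=4i^2+j^2+4k^2-4ij-8ik+4jk-2i+j+2k-tn
\end{align*}
leaves $\frac52(j^2-j-i^2+i)+5ik$. Since $k=i+s$, this says that
\[
  E_t=n^2+(1-t)n+5\left(\binom j2+\binom{i+1}2+is\right).
\]
For fixed $j$ and $s$, Lemma~\ref{lem:diag} applies to the sum over $i,k$ in
\eqref{eq:Ft}. Replacing $2s$ by $n-j$ in the result, we get
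\[
  \FF_t=\frac1{(Q)_\infty}\sum_{n\in\Z}\sum_{m\ge0}
  q^{n^2+(1-t)n}\frac{Q^{2m^2+m+mn}}{(Q^2;Q^2)_m}
  \sum_{\substack{j\ge0\\ j\equiv n\ (\mathrm{mod}\ 2)}}
  \frac{Q^{\binom j2-mj}}{(Q)_j}.
\]
Lemma~\ref{lem:parity} evaluates the inner sum. As
$(Q^2;Q^2)_m=(Q)_m(-Q;Q)_m$ and $(-Q;Q)_\infty/(Q)_\infty=J_{10}/J_5^2$,
\[
  \FF_t=\frac{J_{10}}{J_5^2}\sum_{m\ge0}\sum_{n\in\Z}
  \frac{q^{n^2+(5m+1-t)n+5m(3m+1)/2}}{(Q)_m}.
\]
Finally let $u=2n+5m+1-t$, which runs over the integers with $u+m+t$ odd.
Four times the exponent of $q$ is
\[
  u^2-(5m+1-t)^2+30m^2+10m=u^2+5(m^2+2tm)-(1-t)^2. \qedhere
\]
\end{proof}

\section{The binary theta series}\label{sec:theta}

In \eqref{eq:reduction} the indices $u$ and $m$ interact only through their
parities. We therefore put \eqref{eq:rogers} in a form that displays the
parity of $m$.

\begin{lemma}[Theta form of Rogers's identities]\label{lem:rogers}
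For $t,e\in\{0,1\}$,
\begin{equation}\label{eq:rogers-theta}
  \sum_{\substack{m\ge0\\ m\equiv e\ (\mathrm{mod}\ 2)}}
  \frac{Q^{(m^2+2tm)/4}}{(Q)_m}
  =\frac1{J_{5+5t,25}}
  \sum_{\substack{v\in\Z\\ v\equiv e\ (\mathrm{mod}\ 2)}}
  Q^{(5v^2+(4-2t)v)/4}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\langle r\rangle_M=(p^r,p^{M-r};p^M)_\infty$. Let $(c,d)=(1,4)$ if
$t=0$ and $(c,d)=(3,2)$ if $t=1$, so that $d=4-2t=5-c$. Then
$(p^{1+t},p^{4-t};p^5)_\infty=\langle c\rangle_{10}\langle d\rangle_{10}$,
and \eqref{eq:jtp} gives
\[
  \sum_{v\in\Z}p^{5v^2+dv}=(-p^c,-p^{10-c},p^{10};p^{10})_\infty
  =\frac{\langle2c\rangle_{20}}{\langle c\rangle_{10}}(p^{10};p^{10})_\infty .
\]
Divide this by the right side of \eqref{eq:rogers}. Since
$(-p^2;p^2)_\infty=1/(p^2;p^4)_\infty$, the quotient is
\[
  \frac{\langle2c\rangle_{20}\langle d\rangle_{10}(p^{10};p^{10})_\infty}
       {(p^2;p^4)_\infty}
  =\frac{\langle2c\rangle_{20}\langle d\rangle_{20}\langle10-d\rangle_{20}}
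        {\langle2\rangle_{20}\langle6\rangle_{20}}(p^{20};p^{20})_\infty .
\]
In both cases $\{2c,d,10-d\}=\{2,6,4+4t\}$. Hence
\[
  \sum_{m\ge0}\frac{p^{m^2+2tm}}{(p^4;p^4)_m}
  =\frac1{(p^{4+4t},p^{16-4t},p^{20};p^{20})_\infty}
   \sum_{v\in\Z}p^{5v^2+(4-2t)v}.
\]
Replacing $p$ by $-p$ fixes all denominators, and multiplies the terms by
$(-1)^m$ and $(-1)^v$ respectively. Take the even or odd part and set
$p=Q^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
For each $u$, apply \eqref{eq:rogers-theta} to the sum over $m$ in
\eqref{eq:reduction}, and put $w=5v+2-t$. Then
$5(5v^2+(4-2t)v)=w^2-(2-t)^2$ and $w\equiv v+t\pmod2$. Because
$(1-t)^2+(2-t)^2=5-4t$ for $t\in\{0,1\}$, we obtain
\begin{equation}\label{eq:uw}
  \FF_t=q^{t-1}K_t
  \sum_{\substack{u,w\in\Z,\ u+w\ \mathrm{odd}\\ w\equiv2-t\ (\mathrm{mod}\ 5)}}
  q^{(u^2+w^2-1)/4}.
\end{equation}
Each pair with odd sum is uniquely of the form $(u,w)=(a-b,\,a+b+1)$ with
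$a,b\in\Z$. The exponent becomes $a(a+1)/2+b(b+1)/2$, and the congruence
becomes $a+b\equiv1-t\pmod5$.
\end{proof}

\section{The dissection and the proof of Theorem~\ref{thm:main}}
\label{sec:dissection}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\psi_r$ be the sum of $q^{a(a+1)/2}$ over all integers
$a\equiv r\pmod5$. The symmetry $a\mapsto-1-a$ shows that
$\psi_r=\psi_{4-r}$, and \eqref{eq:jtp} with $a=5n+r$ gives
\[
  \psi_r=q^{r(r+1)/2}(-q^{15+5r},-q^{10-5r},q^{25};q^{25})_\infty .
\]
Thus $\psi_0=\psi_4=\alpha$, $\psi_1=\psi_3=q\beta$ and $\psi_2=2q^3\gamma$,
where
\[
  \alpha=(-q^{10},-q^{15},q^{25};q^{25})_\infty,\qquad
  \beta=(-q^{5},-q^{20},q^{25};q^{25})_\infty,\qquad
  \gamma=J_{50}^2/J_{25}.
\]
The sum in \eqref{eq:theta} is $2\psi_0\psi_1+\psi_3^2+2\psi_2\psi_4$ for
$t=0$, and $\psi_0^2+2\psi_1\psi_4+2\psi_2\psi_3$ for $t=1$. Therefore
\begin{equation}\label{eq:six}
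  \FF_0=K_0\bigl(2\alpha\beta+q\beta^2+4q^2\alpha\gamma\bigr),\qquad
  \FF_1=K_1\bigl(\alpha^2+2q\alpha\beta+4q^4\beta\gamma\bigr).
\end{equation}
Writing each factor in the base $q^{50}$, as in Appendix~\ref{app:base},
turns these six terms into the six terms of \eqref{eq:F0} and \eqref{eq:F1},
in the same order.
\end{proof}

\section{Consequences}\label{sec:conseq}

Nothing in this section is needed for Theorem~\ref{thm:main}. We first
recover \cite[Theorem~4.1]{Goswami} and the resulting description of the
whole family.

\begin{corollary}[Goswami's recurrence]
For every $t\in\Z$ we have $q^{-t}\FF_t=q^{2t+1}\FF_{t+1}+\FF_{t+2}$.
Consequently $\FF_t\in\Z[q,q^{-1}]\FF_0+\Z[q,q^{-1}]\FF_1$.
\end{corollary}

\begin{proof}
Let $\Phi_t$ be either side of \eqref{eq:reduction}. In $\Phi_t-\Phi_{t+2}$
the summand of $\Phi_t$ acquires the factor $1-Q^m$. Cancelling it and
shifting $m$ by one gives $\Phi_t-\Phi_{t+2}=Q^{(2t+1)/4}\Phi_{t+1}$. Divide
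by $q^{(1+t)^2/4}$ to get the recurrence. Its coefficients are units of
$\Z[q,q^{-1}]$, so it can be run in both directions.
\end{proof}

\begin{remark}[Modularity]
Let $q=e^{2\pi i\tau}$ and $\eta(\tau)=q^{1/24}J_1$. Expanding $J_{5+5t,25}$
by \eqref{eq:jtp}, we may write \eqref{eq:uw} as
\[
  q^{1/8}\FF_t=\frac{\eta(10\tau)}{\eta(5\tau)^2}\,
  \Bigl(\sum_{n\in\Z}(-1)^nq^{(10n+3-2t)^2/8}\Bigr)^{-1}
  \sum_{\substack{u+w\ \mathrm{odd}\\ w\equiv2-t\ (\mathrm{mod}\ 5)}}
  q^{(u^2+w^2)/4}\qquad(t=0,1).
\]
The three factors are modular of weights $-\frac12$, $-\frac12$ and $1$. So
$q^{1/8}\FF_0$ and $q^{1/8}\FF_1$ are modular functions.
\end{remark}

\appendix

\section{Conversion to a common base}\label{app:base}

Put
\[
  x_r=(Q^r,Q^{10-r};Q^{10})_\infty=\frac{J_{5r,50}}{J_{50}}\quad(1\le r\le4),
  \qquad
  y=(Q^5;Q^{10})_\infty=\frac{J_{25}}{J_{50}}.
\]
Sorting the factors $1-Q^n$ by $n$ modulo $10$ gives
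\[
  \frac{J_5}{J_{50}}=x_1x_2x_3x_4y,\qquad
  \frac{J_{10}}{J_{50}}=x_2x_4,\qquad
  \frac{J_{5,25}}{J_{50}}=x_1x_4y,\qquad
  \frac{J_{10,25}}{J_{50}}=x_2x_3y.
\]
Using also $1+Q^n=(1-Q^{2n})/(1-Q^n)$, we find
\begin{gather*}
  K_0=\frac{J_{50}^{-2}}{x_1^3x_2x_3^2x_4^2y^3},\qquad
  K_1=\frac{J_{50}^{-2}}{x_1^2x_2^2x_3^3x_4y^3},\\[4pt]
  \alpha=\frac{x_4y}{x_2x_3}J_{50},\qquad
  \beta=\frac{x_2y}{x_1x_4}J_{50},\qquad
  \gamma=\frac{J_{50}}y .
\end{gather*}
The products in \eqref{eq:six} are thus
\begin{align*}
  K_0\alpha\beta&=\frac1{x_1^4x_2x_3^3x_4^2y},&
  K_0\beta^2&=\frac{x_2}{x_1^5x_3^2x_4^4y},&
  K_0\alpha\gamma&=\frac1{x_1^3x_2^2x_3^3x_4y^3},\\[4pt]
  K_1\alpha^2&=\frac{x_4}{x_1^2x_2^4x_3^5y},&
  K_1\alpha\beta&=\frac1{x_1^3x_2^2x_3^4x_4y},&
  K_1\beta\gamma&=\frac1{x_1^3x_2x_3^3x_4^2y^3}.
\end{align*}
By the definitions of $x_r$ and $y$, the first row consists of the three
quotients in \eqref{eq:F0}, and the second of those in \eqref{eq:F1}.

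\end{document}
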